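\documentclass[12pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[round]{natbib}
\usepackage[title]{appendix}
\usepackage{hyperref}
\allowdisplaybreaks
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{assumption}{Assumption}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newcommand{\E}{\mathcal{E}}
\newcommand{\sep}{\triangleright}

\title{A Folk Theorem for Dynamic Multi-battle Contests}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent We characterize what the architecture of a dynamic multi-battle contest can achieve. Any number of players, with possibly unequal prize values, meet in a finite sequence of noisy pairwise battles. The designer sees only who wins each battle, and knows only that the values and the success function lie in a given compact set. Every continuous, individually rational assignment of winning probabilities and expected efforts is uniformly approximated by the unique subgame-perfect equilibrium of a single contest, in which winning a battle never hurts. In particular, one sequence of rules extracts the entire surplus for all values and all Tullock exponents in $(0,1]$, and another selects the strongest player at vanishing cost. We also show that no condition on the architecture alone can characterize full rent dissipation across success functions.

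\begin{description}
\item[Keywords:] dynamic contests, contest design, rent dissipation, implementation
\item[JEL Classification Codes:] C72, C73, D72, D82.
\end{description}
\end{abstract}

\section{Introduction}

Many prizes are awarded on the strength of a record of head-to-head encounters. A sports federation crowns its champion after a schedule of matches. A procurement agency compares rival prototypes in successive trials. A firm promotes a manager after several rounds of comparison with her peers. In each case the organizer learns who won an encounter, but not how hard the participants tried. She seldom knows how much each of them values the prize, or how much of a result is luck. What she controls is the architecture: who meets whom, and which records earn the prize.

The literature on dynamic multi-battle contests has mostly examined this instrument one format at a time. Its best-known lesson is the discouragement effect: a player who falls behind gives up, and the leader keeps a rent. \citet{dflw} ask how the architecture in general determines rent dissipation. For two identical players, they show that a tug-of-war leaves a rent however large its margin, whereas consecutive-win contests and iterated incumbency contests dissipate almost all of it. Their necessary and sufficient condition for almost-full dissipation, transient dominance, is stated in terms of equilibrium continuation values. They leave contests with more players for future work.

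The underlying question remains open. Which outcomes can an architecture produce? Full dissipation is one candidate, but an organizer may also want to select the best player, to economize on effort, or to induce effort from particular players. With unequal players, it is not clear that the stronger one can be made to give up his rent. It is even less clear that this can be done by an organizer who does not know who the stronger one is.

We give a complete answer, up to arbitrarily small error. An \emph{environment} consists of the players' prize values and the success function. It is common knowledge among the players, while the designer knows only a compact set that contains it. A \emph{target} specifies, for each environment, every player's winning probability and expected payoff. Any contest gives each player a payoff between zero and the expected value of the prize he receives. Theorem~\ref{thm:folk} shows that, apart from continuity, this is the only restriction. Every continuous target that satisfies it is uniformly approximated by the unique equilibrium of one finite contest. The contest uses no messages, no transfers and no observation of effort. It is also monotone: turning a defeat into a victory never lowers a player's chance of the prize.

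Two consequences stand out. First, the designer can attain the first best without knowing the environment (Theorem~\ref{thm:extract}). A single sequence of anonymous rules gives the prize to a highest-value player and elicits total effort equal to his value, for every profile of values and every Tullock or serial success function. A second sequence makes the same selection with vanishing effort. Second, full dissipation is not a property of the architecture alone (Theorem~\ref{thm:nocriterion}). For any two distinct success functions, some sequence of rules dissipates the whole rent under the first and none of it under the second. There is even a sequence that dissipates the whole rent when the Tullock exponent is exactly $1/2$ and none at any other exponent. The equilibrium condition of \citet{dflw} therefore cannot be replaced by a structural criterion valid for all success functions.

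The proof makes the discouragement effect work for the designer. A sufficiently lopsided encounter is won almost surely and almost for free by the player with more at stake. Its result thus reveals information about the environment at little cost. The stakes in one encounter are the payoffs from later ones, so encounters can be combined like the gates of a circuit. The main difficulty is to show that monotone rules can tell \emph{any} two environments apart in this way, in either direction, without wasting effort in the environments in between. Once that is done, the allocation can be made to depend freely on the environment. Rents are then collected by a preliminary phase in which players must defend their standing.

\paragraph{Related literature}
Races and tugs-of-war go back to \citet{hv}. \citet{kp} and \citet{kk} analyze discouragement in races, \citet{et} study a general class of exchangeable contests, and \citet{hammond} shows how sensitive a long tug-of-war is to a small asymmetry. Our starting point is \citet{dflw}. We use their model of a battle and their heavily biased contest $\mathcal M(K,1)$, and our title-defense contest adapts their idea of repeating that contest. Design results for multi-battle contests concern more specific classes of rules and a designer who knows the environment. \citet{fl} treat three sequential battles, and \citet{fkl} treat simultaneous battles.

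In static contests, an informed designer can extract the full surplus by biasing an all-pay auction \citep{flw}, and can do so while inducing any allocation \citep{fw}. These results use a perfectly discriminating technology and treatments tailored to the values. \citet{kawamori} studies a designer who does not know the values, as we do. He shows that no static success function extracts the highest value exactly, in pure-strategy equilibrium, at all value profiles. We obtain extraction in the limit with a fixed, noisy and unknown technology. \citet{hmw} study tournaments with exogenous match probabilities, and find that a symmetric two-player tournament in which losing never helps must favor the stronger player. With endogenous effort, our theorem allows the weaker player to win with probability close to one.

Our result resembles the permissive theorems on implementation under complete information \citep{mr,am,gp}. Those mechanisms ask players to send messages. Here the only action is costly effort, and the rule sees it only through the binary results of battles. Finally, we borrow the amplification of probabilities by AND and OR gates from \citet{ms} and \citet{valiant}, and our approximation argument is in the spirit of the Stone--Weierstrass theorem of \citet{jewett}. Unlike a relay, a battle changes its behavior according to what it is connected to, so these ideas require new proofs here.

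\section{Model}

There are $m\ge2$ risk-neutral players and one prize, which is worth $v_i>0$ to player $i$. A player's payoff is the value of what he receives minus his total effort. Unequal marginal costs of effort can be absorbed into the values.

\subsection{Component Battles}

A battle involves two players, who choose nonnegative efforts simultaneously. A player who exerts $x$ against $x'$ wins with probability $\gamma(x/x')$, or with probability $1/2$ if both efforts are zero.

\begin{assumption}[Homogeneous Success Function]\label{ass}
The function $\gamma:[0,\infty]\to[0,1]$ is continuous, satisfies $\gamma(0)=0$ and $\gamma(x)+\gamma(1/x)=1$, and is differentiable and strictly concave on $(0,\infty)$.
\end{assumption}

This is the baseline assumption of \citet{dflw}, except that we require concavity to be strict and do not need a second derivative. It covers the Tullock functions $x^r/(1+x^r)$ with $0<r\le1$, and the serial functions, which equal $x^\alpha/2$ for $x\le1$, with $0<\alpha<1$. Let $\Gamma$ be the set of all functions satisfying Assumption~\ref{ass}. We give it the metrizable topology of uniform convergence of $\gamma$ and $\gamma'$ on compact subsets of $(0,\infty)$.

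A player's \emph{stake} in a battle is his continuation payoff from winning minus his continuation payoff from losing. Write
\[
\phi(x):=\gamma(x)-x\gamma'(x).
\]
The following lemma is standard \citep{my}. Appendix~\ref{app:single} includes a proof.

\begin{lemma}\label{lem:single}
A battle with stakes $\Delta_i,\Delta_j>0$ has a unique Nash equilibrium, even when mixed strategies are allowed. Player $i$ wins with probability $\gamma(\Delta_i/\Delta_j)$. His payoff exceeds his continuation payoff from losing by $\Delta_i\,\phi(\Delta_i/\Delta_j)$.
\end{lemma}

\subsection{Contest Architecture}

A \emph{contest} consists of a finite schedule of stages and a prize rule. Each stage is either a battle between two named players or an independent chance move with finitely many results, each of positive probability. The result of each stage is public. The prize rule assigns to every complete list of results a lottery $q=(q_1,\dots,q_m)$ over the players. The prize is always awarded.

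A contest is \emph{monotone} if changing the result of a battle from a win for $j$ to a win for his opponent $i$, with all other results held fixed, never lowers $q_i$ and never raises $q_j$. A battle is \emph{dead} at a history if its result cannot affect $q$, whatever happens later. A dead battle attracts no effort and need not be played, so the model includes rules with early termination.

An \emph{environment} is a pair $\omega=(v,\gamma)$, and it is common knowledge among the players. Multiplying all values by a constant only rescales efforts and payoffs. We therefore normalize $\max_i v_i=1$.

\begin{definition}
A contest is \emph{regular} at $\omega$ if, in backward induction, every battle at every history is either dead or has strictly positive stakes for both participants.
\end{definition}

By Lemma~\ref{lem:single}, a regular contest has a unique subgame-perfect equilibrium. Let $P_i(\omega)$ be player $i$'s equilibrium probability of receiving the prize, and let $v_iU_i(\omega)$ be his expected payoff. His expected effort is then $v_i(P_i-U_i)$. We call $(P,U)$ the \emph{outcome}. Backward induction shows that the outcome is continuous on any set of environments where the contest is regular. Effort is nonnegative and a player can always exert none, so
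\begin{equation}\label{eq:IR}
\sum_i P_i=1\qquad\text{and}\qquad 0\le U_i\le P_i\quad\text{for all }i.
\end{equation}
These restrictions hold in any equilibrium of any contest. In particular, expected total effort never exceeds the highest value.

\section{Analysis: Two-player Contests}

We first construct two-player contests that serve as building blocks. Call the players $A$ and $B$, and describe their environment by
\[
\xi=(\theta,\gamma)\in\E:=(0,\infty)\times\Gamma,\qquad \theta=v_A/v_B.
\]
For $\rho>0$, write $\rho\xi:=(\rho\theta,\gamma)$.

A \emph{duel} is a monotone two-player contest that names a winner for every complete list of results, is regular in every environment, and gives both players a positive payoff in every environment. For a duel $X$, let $a_X:=U_A$, $b_X:=U_B$ and $p_X:=P_A$. These are continuous functions on $\E$, and
\[
0<a_X\le p_X\le 1-b_X<1 .
\]
The simplest duels are a fair coin toss $C$ and a single battle $S$.

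Suppose that a duel is part of a larger contest, and that the rest of the contest depends on it only through its winner. If the stakes $\Delta_A,\Delta_B$ in winning the duel are positive, it is played exactly as it would be on its own in the environment $(\Delta_A/\Delta_B,\gamma)$. We use this observation throughout.

Duels can be combined in three ways. First, a chance move can select which of several duels counts. The functions $a,b,p$ are then averaged. Second, let $X\vee Y$ be the duel in which $X$ is played, then $Y$, and $A$ needs to win at least one of them. Third, let $X\wedge Y$ be the duel in which he needs to win both. Define
\[
\rho^+_Y:=\frac{1-a_Y}{b_Y}\ge1,\qquad \rho^-_Y:=\frac{a_Y}{1-b_Y}\le1 .
\]
These are the factors by which the prospect of $Y$ changes the ratio of stakes in $X$. Hence
\begin{align}
1-a_{X\vee Y}&=(1-a_Y)(1-a_X),& b_{X\vee Y}&=b_Yb_X,& 1-p_{X\vee Y}&=(1-p_Y)(1-p_X),\label{eq:or}\\
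a_{X\wedge Y}&=a_Ya_X,& 1-b_{X\wedge Y}&=(1-b_Y)(1-b_X),& p_{X\wedge Y}&=p_Yp_X.\label{eq:and}
\end{align}
Here the functions indexed by $X$ are evaluated at $\rho^+_Y(\xi)\xi$ in \eqref{eq:or} and at $\rho^-_Y(\xi)\xi$ in \eqref{eq:and}. All other functions are evaluated at $\xi$.

\subsection{Case of Title-defense Contests}

Let $M_1:=S$ and $M_{K+1}:=S\vee M_K$. Thus $B$ wins $M_K$ only by winning $K$ battles in a row. For large $K$, player $A$ loses little payoff in this duel. What he does lose is almost entirely effort, and not the risk of defeat.

\begin{lemma}\label{lem:handicap}
As $K\to\infty$, both $(1-a_{M_K})/(1-p_{M_K})$ and $\rho^+_{M_K}$ tend to infinity, uniformly on compact subsets of $\E$.
\end{lemma}

In a \emph{title-defense contest}, $A$ receives the prize if he wins each of $n$ successive rounds of $M_K$. Otherwise $B$ receives it.

\begin{proposition}[Full Extraction in a Known Environment]\label{prop:title}
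For every $\xi\in\E$ and $\epsilon\in(0,1)$, there are $K$ and $n$ such that the title-defense contest has $p(\xi)\ge1-\epsilon$ and $a(\xi)\le\epsilon$.
\end{proposition}

Player $A$ almost surely keeps the title, and spends almost his whole value doing so. This holds however much stronger than $B$ he is. Rent can thus be dissipated even though the lead almost never changes hands. However, $n$ has to be tuned to the environment, because the cost of a round depends on it.

\subsection{Selection without Effort}

The next result is the core of the paper.

\begin{proposition}[Costless Selection]\label{prop:costless}
Let $D\subset\E$ be compact and let $f:D\to[0,1]$ be continuous. For every $\epsilon>0$ there is a duel $X$ with
\[
a_X\ge f-\epsilon\qquad\text{and}\qquad b_X\ge1-f-\epsilon\qquad\text{on }D .
\]
Consequently $a_X$, $p_X$ and $1-b_X$ are all within $\epsilon$ of $f$ on $D$.
\end{proposition}

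The function $f$ may decrease in $\theta$, although the rule is monotone. To see why, suppose that a defeat in an opening duel sends $A$ into a second duel, which is a walkover when he is strong and expensive when he is weak. Arrange the second duel to be worth very little to $B$ in either case. Then a weak $A$ has far more at stake in the opening duel than $B$ does, while a strong $A$ does not. If the opening duel is suitably biased against $A$, only the weak $A$ wins it. Nobody pays much, because the expensive duel is almost never reached. This gives the weak $A$ a small advantage at no cost, and repeated use of $\vee$ and $\wedge$ amplifies it.

\subsection{Dissipation in an Unknown Environment}

Proposition~\ref{prop:costless} removes the need to tune the title-defense contest. After losing a round, $A$ is given a costless appeal. The appeal succeeds more often in environments where rounds would otherwise be more expensive. This equalizes the rate at which he loses rent.

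\begin{proposition}[Uniform Extraction]\label{prop:burn}
For every compact $D\subset\E$ and every $\epsilon\in(0,1)$, there is a duel with $p\ge1-\epsilon$ and $a\le\epsilon$ on $D$. In particular, $b\le\epsilon$ on $D$.
\end{proposition}

\section{A Necessary-and-Sufficient Condition for Implementability}

\subsection{The Folk Theorem}

We return to $m$ players. Let $\Omega$ be a nonempty compact set of environments. For example, $\Omega$ may contain all value profiles with $\min_iv_i\ge c$ and all Tullock exponents in $[c,1]$, for some $c>0$.

\begin{definition}
A target $(P^*,U^*):\Omega\to\mathbb R^m\times\mathbb R^m$ is \emph{implementable} if, for every $\epsilon>0$, there is a monotone contest that is regular at every $\omega\in\Omega$ and satisfies
\[
|P_i(\omega)-P_i^*(\omega)|\le\epsilon\quad\text{and}\quad|U_i(\omega)-U_i^*(\omega)|\le\epsilon\qquad\text{for all }i\text{ and all }\omega\in\Omega .
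\]
\end{definition}

\begin{theorem}[Folk Theorem for Dynamic Contests]\label{thm:folk}
A target is implementable if and only if it is continuous and satisfies \eqref{eq:IR} at every $\omega\in\Omega$.
\end{theorem}

The contest that we construct has two phases. In the first, each player defends a qualification in a duel of the kind given by Proposition~\ref{prop:burn}. In the second, player $1$ provisionally holds the prize and players $2,\dots,m$ challenge the holder in turn. Each challenge is decided by duels of the kind given by Proposition~\ref{prop:costless}, played against all the other players.

The second phase is almost costless. It gives player $i$ the prize with probability about $P_i^*$ if everyone has qualified, and about $U_i^*$ if he alone has not. In the first phase he almost surely qualifies, but he spends the difference to do so. Bystanders are given small chances of the prize, so that they have a stake in the challenges they help to decide.

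\subsection{Application: Contest Design without Knowledge of the Players}

Call a contest \emph{anonymous} if it begins by assigning the players to its roles uniformly at random. Let $\Gamma^*\subset\Gamma$ be any countable union of compact sets, such as the set of all Tullock and serial functions.

\begin{theorem}[Detail-free First Best]\label{thm:extract}
There are two sequences of anonymous monotone contests with the following properties. For every value profile and every $\gamma\in\Gamma^*$, all but finitely many of the contests are regular, and the probability that a highest-value player wins tends to one. Expected total effort tends to the highest value along the first sequence, and to zero along the second.
\end{theorem}

The first sequence attains the upper bound on total effort and also the upper bound on the winner's effort. The second attains the upper bound on the players' total welfare. In both cases the designer does as well in the limit as one who knows the environment, observes effort and may use any voluntary mechanism.

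\subsection{Application: Architecture and Rent Dissipation}

Now let the players have a common value, as in \citet{dflw}. The \emph{dissipation rate} is $1-\sum_iU_i$.

\begin{theorem}[No Structural Criterion for Full Dissipation]\label{thm:nocriterion}
Fix $m\ge2$.
\begin{enumerate}
\item[(i)] For any distinct $\gamma,\tilde\gamma\in\Gamma$, there is a sequence of anonymous monotone contests, regular under both, whose dissipation rate tends to one under $\gamma$ and to zero under $\tilde\gamma$.
\item[(ii)] Let $d:(0,1]\to[0,1]$ be a pointwise limit of continuous functions. There is a sequence of anonymous monotone contests such that, for every Tullock exponent $r\in(0,1]$, all but finitely many are regular and the dissipation rate tends to $d(r)$.
\end{enumerate}
\end{theorem}

Structural conditions can be necessary for full dissipation, as an unbounded minimum length is in \citet{dflw}. They can also be sufficient, as the consecutive-win format is. By part (i), no one condition on the rules is both necessary and sufficient under two different success functions. Part (ii) allows $d$ to be the indicator of a single exponent, or any continuous decreasing function. So a more discriminating technology need not elicit more effort.

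\section{Conclusion}

A designer who sees only the winners of noisy battles can approximate any continuous, individually rational outcome, with any number of players and without knowing their values or the success function. Monotonicity of the rule and uniqueness of equilibrium impose no further restriction. The rents left by races and tugs-of-war therefore come from those formats, and are not a necessary cost of noise, asymmetry or the designer's ignorance.

The theorem has limits. Our contests may be very long, and we give no bound on their length. They use chance moves, and the proofs rely on homogeneity of the success function and on complete information among the players. It remains open which outcomes can be reached with a given number of battles, or when values are private information.

\begin{appendices}

\section{Single-battle Properties}\label{app:single}

A bounded, strictly concave function on $(0,\infty)$ is strictly increasing, so $\gamma'>0$. Differentiating $\gamma(x)+\gamma(1/x)=1$ gives $x\gamma'(x)=x^{-1}\gamma'(1/x)$. Put
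\[
e(x):=\frac{\gamma'(1/x)}{x\,\gamma(1/x)} .
\]
Strict concavity and $\gamma(0)=0$ give $0<e(x)<1$, and
\begin{equation}\label{eq:elast}
1-\phi(x)=\gamma(1/x)\,[1+e(x)],\qquad \phi(1/x)=\gamma(1/x)\,[1-e(x)].
\end{equation}
We use three further facts.
\begin{enumerate}
\item[(F1)] The function $\phi$ takes values in $(0,1)$ and is jointly continuous in $(x,\gamma)$. It is strictly increasing in $x$, because $\phi(x)$ is the intercept of the tangent to $\gamma$ at $x$.
\item[(F2)] By \eqref{eq:elast}, $\phi(x)\to1$ as $x\to\infty$. By Dini's theorem, the convergence is uniform on compact subsets of $\Gamma$.
\item[(F3)] The function $x[1-\phi(x)]=x\gamma(1/x)+\gamma'(1/x)$ is strictly increasing, by strict concavity.
\end{enumerate}

\subsection{Proof of Lemma~\ref{lem:single}}

\begin{proof}
Let $\theta=\Delta_i/\Delta_j$ and $\kappa=\theta\gamma'(\theta)$. The efforts $x_i=\kappa\Delta_i$ and $x_j=\kappa\Delta_j$ satisfy both first-order conditions. By strict concavity, each is the unique best reply to the other. They yield the stated probability and payoffs.

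Efforts above the stake are strictly dominated. Measure each player's payoff from his continuation payoff after losing, divide it by his stake, and add the opponent's effort divided by the opponent's stake. This preserves best replies and makes the game constant-sum. Equilibria are therefore interchangeable. So any equilibrium strategy of $i$ is a best reply to $x_j$ and must equal $x_i$. The same holds for $j$.
\end{proof}

\subsection{Proof of Lemma~\ref{lem:handicap}}

\begin{proof}
Let $x_0=\theta$ and $x_k=\theta\rho^+_{M_k}(\xi)$ for $k\ge1$. By \eqref{eq:or} and \eqref{eq:elast},
\[
x_{k+1}=x_k\,\frac{1+e(x_k)}{1-e(x_k)},\qquad
\frac{1-a_{M_K}}{1-p_{M_K}}=\prod_{k=0}^{K-1}[1+e(x_k)].
\]
The sequence $x_k$ is increasing. It has no finite limit, because $e$ is continuous and positive. Hence $\sum_ke(x_k)=\infty$, and the product increases to infinity. The product is continuous in $\xi$, so Dini's theorem, applied to its reciprocal, gives uniformity on compact sets. Finally, $b\le1-p$ implies $\rho^+\ge(1-a)/(1-p)$.
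\end{proof}

\section{Proofs for Main Results}

\subsection{Proof of Proposition~\ref{prop:title}}

\begin{proof}
Let $\eta=\epsilon/(1+\log(1/\epsilon))$. By Lemma~\ref{lem:handicap}, some $M=M_K$ satisfies $1-p_M\le\eta(1-a_M)$ on $\{\rho\xi:\epsilon\le\rho\le1\}$. Put $Z_1=M$ and $Z_{t+1}=M\wedge Z_t$. By \eqref{eq:and},
\[
a_{Z_n}(\xi)=\prod_{t=0}^{n-1}(1-L_t),\qquad L_t:=1-a_M(\rho_t\xi),
\]
where $\rho_0=1$ and $\rho_t=\rho^-_{Z_t}(\xi)\in[a_{Z_t}(\xi),1]$. As long as $a_{Z_t}(\xi)\ge\epsilon$, the numbers $L_t$ are bounded away from zero. So there is a first $n$ with $a_{Z_n}(\xi)<\epsilon$. By minimality, $\sum_{t<n-1}L_t\le\log(1/\epsilon)$. Therefore $1-p_{Z_n}(\xi)\le\eta\sum_{t<n}L_t\le\epsilon$.
\end{proof}

\subsection{Proof of Proposition~\ref{prop:costless}}

For compact sets $E,E'\subset\E$, write $E\sep E'$ if for every $\epsilon>0$ there is a duel with $a\ge1-\epsilon$ on $E$ and $b\ge1-\epsilon$ on $E'$. This relation passes to compact subsets. If either set is empty, it holds by means of a biased coin. We identify a point with the singleton containing it. We will show that $E\sep E'$ for all disjoint compact sets.

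\medskip\noindent\textbf{Step 1 (a coarse threshold).} In the next lemma it is essential that $R$ does not depend on $\epsilon$.

\begin{lemma}\label{lem:threshold}
For every compact $D\subset\E$ there is $R>2$ with the following property. For every $\epsilon>0$ there is a duel $T$ such that, for all $\xi\in D$,
\[
b_T(\rho\xi)\ge1-\epsilon\ \text{ if }\rho\le2,\qquad a_T(\rho\xi)\ge1-\epsilon\ \text{ if }\rho\ge R .
\]
\end{lemma}

\begin{proof}
Let $\Gamma_0$ be the projection of $D$ on $\Gamma$, and let $\underline\theta$ and $\bar\theta$ be the extreme values of $\theta$ on $D$. Say that a duel has \emph{error $\epsilon$ outside $(\alpha,\beta)$} if, for all $\gamma\in\Gamma_0$, it has $b\ge1-\epsilon$ for $\theta\le\alpha$ and $a\ge1-\epsilon$ for $\theta\ge\beta$.

Let $W_1=S$ and $W_{k+1}=S\wedge W_k$. By \eqref{eq:and} and (F1),
\[
1-b_{W_k}\le[1-\phi(1/\theta)]^k,\qquad a_{W_{k+1}}\ge a_{W_k}\,\phi(\theta a_{W_k}).
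\]
Choose $k$ so that the first bound is at most $1/8$ for all $\theta\le4\bar\theta$ and $\gamma\in\Gamma_0$. For this $k$, the second bound and (F2) show inductively that $a_{W_k}\to1$ as $\theta\to\infty$, uniformly on $\Gamma_0$. So $W_k$ has error $1/8$ outside $(4\bar\theta,\beta_0)$ for some $\beta_0$.

Now suppose that $T$ has error $\epsilon\le1/8$ outside $(\alpha,\beta)$. Put $T'=T\vee T$ and $T''=T'\wedge T'$.
\begin{itemize}
\item For $\theta\ge\beta$, we have $\rho_T^+\ge1$, so $1-a_{T'}\le\epsilon^2$.
\item For $\theta\le(1-\epsilon)\alpha$, we have $\rho_T^+\le1/(1-\epsilon)$, so $b_{T'}\ge(1-\epsilon)^2\ge1-2\epsilon$.
\item For $\theta\le(1-\epsilon)\alpha$, we have $\rho^-_{T'}\le1$, so $1-b_{T''}\le4\epsilon^2$.
\item For $\theta\ge\beta/(1-\epsilon)$, we have $\rho^-_{T'}\ge1-\epsilon$, so $a_{T''}\ge(1-\epsilon^2)^2\ge1-2\epsilon^2$.
\end{itemize}
Thus $T''$ has error $4\epsilon^2\le\epsilon/2$ outside $((1-\epsilon)\alpha,\beta/(1-\epsilon))$. Iterate with $\epsilon_n=2^{-n}/8$, $n\ge0$. Since $\prod_n(1-\epsilon_n)\ge3/4$, we obtain duels with arbitrarily small error outside $(2\bar\theta,2\beta_0)$. Any $R>2$ with $R\underline\theta\ge2\beta_0$ will do.
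\end{proof}

\noindent\textbf{Step 2 (amplification).} Fix compact sets $E,E'$. Call $(u,l)\in(0,1)^2$ \emph{attainable} if there are duels along which $a$ and $1-b$ both tend to $u$ uniformly on $E$, and both tend to $l$ uniformly on $E'$.

\begin{lemma}\label{lem:amplify}
If some pair $(u,l)$ with $u>l$ is attainable, then $E\sep E'$.
\end{lemma}

\begin{proof}
Let $(u,l)$ and $(u',l')$ be attainable, the latter along duels $Y_n$. Then $\rho^-_{Y_n}\to1$ uniformly on $E\cup E'$. For a fixed duel $X$, the functions $a_X$ and $b_X$ are uniformly continuous on the compact set $\{\rho\xi:\xi\in E\cup E',\ 1/2\le\rho\le1\}$. By \eqref{eq:and}, the pair $(a,1-b)$ of $X\wedge Y_n$ therefore tends uniformly to $u'\,(a_X,1-b_X)$ on $E$ and to $l'\,(a_X,1-b_X)$ on $E'$. Choosing first $X$ and then $n$ shows that $(uu',ll')$ is attainable.

In the same way, \eqref{eq:or} shows that $(1-(1-u)(1-u'),\,1-(1-l)(1-l'))$ is attainable. Hence
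\[
\bigl(1-(1-u^k)^n,\ 1-(1-l^k)^n\bigr)
\]
is attainable for all positive integers $k,n$. Take $n=\lceil(ul)^{-k/2}\rceil$ and let $k\to\infty$. Then $nu^k\to\infty$ and $nl^k\to0$, so this pair tends to $(1,0)$.
\end{proof}

\noindent\textbf{Step 3 (reversal).} The next lemma turns a one-sided, costly distinction into a two-sided, costless one, in either direction.

\begin{lemma}\label{lem:reverse}
Let $E,E'$ be compact and $\eta\in(0,1)$. Suppose that for every $\epsilon>0$ there is a duel $X$ with $a_X\ge1-\epsilon$ on $E$ and $a_X\le1-\eta$ on $E'$. Then $E'\sep E$ and $E\sep E'$.
\end{lemma}

\begin{proof}
We may assume that both sets are nonempty. Take $R$ from Lemma~\ref{lem:threshold} for $D=E\cup E'$. By Lemma~\ref{lem:handicap}, some $M=M_K$ has $\rho^+_M\ge4R$ on the compact set $\{\rho\xi:\xi\in E',\ 1\le\rho\le4R\}$. Let $\lambda>0$ be the minimum of $1-a_M$ on this set, and put
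\[
w=\frac{\eta\lambda}{8R},\qquad \delta=\frac{w\eta}{2R}.
\]
These constants do not depend on $\epsilon$.

Given $\epsilon\le\delta$, take $X$ as in the hypothesis, and let $J=M\vee X$. Let $Y$ be the lottery that selects $X$ with probability $w$ and $J$ otherwise. On $E$ we have $1-a_Y\le\epsilon$. We claim that on $E'$,
\begin{equation}\label{eq:lopsided}
\delta\le\frac{1-a_Y}{2R}\qquad\text{and}\qquad b_Y\le\frac{1-a_Y}{2R}.
\end{equation}
The first inequality holds because $1-a_Y\ge w\eta$. For the second, \eqref{eq:or} gives $\rho^+_J(\xi)=\rho^+_X(\xi)\,\rho^+_M(\rho^+_X(\xi)\xi)$, which is at least $4R$ on $E'$. If $\rho^+_X(\xi)>4R$, both components of $Y$ have $b\le(1-a)/(4R)$, and we are done. Otherwise $1-a_J\ge\eta\lambda=8Rw$. Since $w\le1/2$, each of $wb_X$ and $(1-w)b_J$ is then at most $(1-w)(1-a_J)/(4R)$. Adding the two bounds proves \eqref{eq:lopsided}.

Let $T$ be given by Lemma~\ref{lem:threshold} for this $\epsilon$. Define a duel $Z$ by playing $T$, then a chance move, and then $Y$, with the following rule:
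\begin{itemize}
\item with probability $1/2$, $A$ wins if and only if he wins at least one of $T$ and $Y$;
\item with probability $\delta/2$, $A$ wins if and only if he wins $T$;
\item with the remaining probability, $B$ wins.
\end{itemize}
This rule is monotone. If $A$ wins $T$, the continuation values of $(a,b)$ are $\frac12(1+\delta,\,1-\delta)$. If he loses, they are $\frac12(a_Y,\,1+b_Y)$. Both stakes are positive, and $T$ is played in the environment $\rho\xi$, where
\[
\rho=\frac{\delta+1-a_Y}{\delta+b_Y}.
\]
On $E'$, \eqref{eq:lopsided} gives $\rho\ge R$. So $a_Z\ge(1+\delta)/2-\epsilon$ and $b_Z\ge(1-\delta)/2$ there. On $E$ we have $\rho\le(\delta+\epsilon)/\delta\le2$. So $b_Z\ge1/2-\epsilon$ and $a_Z\ge1/2-\epsilon$ there.

Let $\epsilon\to0$ and apply Lemma~\ref{lem:amplify}, with $u=(1+\delta)/2$ on $E'$ and $l=1/2$ on $E$. This gives $E'\sep E$. That conclusion implies the hypothesis of the present lemma with $E$ and $E'$ exchanged and $\eta=1/2$. Hence $E\sep E'$ as well.
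\end{proof}

In particular, $\sep$ is symmetric. From now on we say that $E$ and $E'$ are \emph{separated} if $E\sep E'$. We write $\xi\sim\xi'$ if the points $\xi$ and $\xi'$ are not separated.

\medskip\noindent\textbf{Step 4 (properties of separation).}

\begin{lemma}\label{lem:props}
\begin{enumerate}
\item[(i)] If $E$ is separated from $E_1$ and from $E_2$, it is separated from $E_1\cup E_2$.
\item[(ii)] Two separated points of a compact set $D$ have separated compact neighborhoods in $D$.
\item[(iii)] The relation $\sim$ is an equivalence relation.
\item[(iv)] If $\xi\sim\xi'$, then $\rho^+_X(\xi)\xi\sim\rho^+_X(\xi')\xi'$ for every duel $X$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) A fair lottery over the two separating duels has $a\ge1-\epsilon$ on $E$ and $a\le(1+\epsilon)/2$ on $E_1\cup E_2$. Apply Lemma~\ref{lem:reverse}.

(ii) Let $\xi\sep\xi'$, and take $R$ from Lemma~\ref{lem:threshold} for $D$. Choose $M=M_K$ with $\rho^+_M(\xi)>R$. Let $X$ have $a_X(\xi)\ge1-\epsilon'$ and $b_X(\xi')\ge1-\epsilon'$, and put $Y=M\wedge X$. As $\epsilon'\to0$, \eqref{eq:and} gives $(a_Y,b_Y)(\xi)\to(a_M,b_M)(\xi)$. Also $b_Y(\xi')\ge b_X(\xi')$. We can therefore fix $X$ so that $\rho^+_Y(\xi)>R$ and $b_Y(\xi')>1/2$.

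The subsets $E=\{\rho^+_Y\ge R\}$ and $E'=\{b_Y\ge1/2\}$ of $D$ are compact neighborhoods of $\xi$ and $\xi'$. On $E'$ we have $\rho^+_Y\le2$. With $T$ from Lemma~\ref{lem:threshold}, the duel $T\vee Y$ has $a\ge1-\epsilon$ on $E$ and $b\ge(1-\epsilon)/2$ on $E'$. Apply Lemma~\ref{lem:reverse}.

(iii) Reflexivity follows from $a+b\le1$, and symmetry has been shown. For transitivity, suppose that $\xi$ and $\xi''$ are separated. Take duels $X_n$ with $a_{X_n}(\xi)\to1$ and $b_{X_n}(\xi'')\to1$, and let $\xi'$ be any point. If $\limsup_n a_{X_n}(\xi')=1$, then $\xi'$ is separated from $\xi''$. Otherwise it is separated from $\xi$, by Lemma~\ref{lem:reverse}.

(iv) Suppose that the two new points are separated. For every $\epsilon$, take a duel $T$ with $a_T\ge1-\epsilon$ at the first and $b_T\ge1-\epsilon$ at the second. Then $T\vee X$ has $a\ge1-\epsilon$ at $\xi$ and $b\ge(1-\epsilon)b_X(\xi')$ at $\xi'$. By Lemma~\ref{lem:reverse}, $\xi$ and $\xi'$ are separated.
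\end{proof}

\noindent\textbf{Step 5 (environments with the same success function).}

\begin{lemma}\label{lem:fiber}
If $(\theta,\gamma)\sim(\theta',\gamma)$, then $\theta=\theta'$.
\end{lemma}

\begin{proof}
Let $M_0$ denote an outright win for $B$. For $\tau=k+\eta$, with $k\ge0$ an integer and $0<\eta\le1$, let $X_\tau$ select $M_{k+1}$ with probability $\eta$ and $M_k$ otherwise. This is a duel. By \eqref{eq:or},
\[
\Psi_\tau(x):=x\,\rho^+_{X_\tau}(x,\gamma)=\psi_\eta\bigl(\psi_1^{k}(x)\bigr),\qquad
\psi_\eta(x):=\frac{(1-\eta)x+\eta\,x[1-\phi(x)]}{1-\eta+\eta\,\phi(1/x)},
\]
where $\psi_1^k$ is the $k$th iterate. By (F1) and (F3), $\Psi_\tau(x)$ is strictly increasing in $x$. It is continuous in $\tau$ and tends to $x$ as $\tau\to0$. By Lemma~\ref{lem:handicap}, it is unbounded in $\tau$.

Suppose that $\theta>\theta'$. The set $\{x\ge\theta':(x,\gamma)\sim(\theta',\gamma)\}$ is bounded by Lemma~\ref{lem:threshold} and closed by Lemma~\ref{lem:props}(ii). Let $x^*\ge\theta$ be its maximum, and choose $\tau$ with $\Psi_\tau(\theta')=x^*$. By parts (iii) and (iv) of Lemma~\ref{lem:props},
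\[
(\Psi_\tau(\theta),\gamma)\sim(x^*,\gamma)\sim(\theta',\gamma).
\]
Since $\Psi_\tau(\theta)>x^*$, this contradicts maximality.
\end{proof}

\noindent\textbf{Step 6 (all distinct environments are separated).}

\begin{lemma}\label{lem:points}
If $\xi\sim\tilde\xi$, then $\xi=\tilde\xi$.
\end{lemma}

\begin{proof}
Write $\xi=(\theta,\gamma)$ and $\tilde\xi=(\tilde\theta,\tilde\gamma)$. For a duel $X$, let $z(X)$ and $\tilde z(X)$ be the values of the vector $(1-a_X,b_X)$ at $\xi$ and at $\tilde\xi$.

If $z(X)$ and $z(Y)$ are parallel, then so are $\tilde z(X)$ and $\tilde z(Y)$. Indeed, Lemma~\ref{lem:props} gives
\[
\rho^+_X(\tilde\xi)\tilde\xi\ \sim\ \rho^+_X(\xi)\xi\ =\ \rho^+_Y(\xi)\xi\ \sim\ \rho^+_Y(\tilde\xi)\tilde\xi,
\]
and Lemma~\ref{lem:fiber} then gives $\rho^+_X(\tilde\xi)=\rho^+_Y(\tilde\xi)$.

We have $z(C)=\tilde z(C)=(\frac12,\frac12)$, and $\rho_S^+>1$ in every environment. So $\{z(C),z(S)\}$ and $\{\tilde z(C),\tilde z(S)\}$ are both bases of $\mathbb R^2$. Let $\Lambda$ be the linear map that takes the first basis to the second. We claim that $\tilde z(X)=\Lambda z(X)$ for every duel $X$.

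Write $z(X)=\alpha z(C)+\beta z(S)$, and take any $\mu,\nu>|\alpha|+|\beta|$. Consider the lottery over $X,C,S$ with weights proportional to $1,\mu,\nu$, and the lottery over $C,S$ with weights proportional to $\alpha+\mu,\beta+\nu$. Their vectors $z$ are parallel, hence so are their vectors $\tilde z$. It follows that $\tilde z(X)-\Lambda z(X)$ is a multiple of $(\alpha+\mu)\tilde z(C)+(\beta+\nu)\tilde z(S)$. The direction of the latter vector varies with $(\mu,\nu)$, so the claim follows.

By Lemma~\ref{lem:handicap}, the directions of $z(M_K)$ and $\tilde z(M_K)$ both tend to $(1,0)$. Thus the second coordinate of $\Lambda(1,0)$ is zero. Since $\Lambda(1,1)=(1,1)$, the map $\Lambda$ preserves second coordinates. That is, $b_X(\xi)=b_X(\tilde\xi)$ for every duel $X$. Exchanging the players' names preserves the class of duels and the relation $\sim$. So $a_X(\xi)=a_X(\tilde\xi)$ for every duel $X$ as well.

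The coin $C$ and the duels $X_\tau$ of Step 5 show that $\rho^+_X(\xi)$ takes every value in $[1,\infty)$. By exchanging names, $\rho^-_X(\xi)$ takes every value in $(0,1]$. Applying \eqref{eq:or} and \eqref{eq:and} to $S\vee X$ and $S\wedge X$, we find that $a_S$ and $b_S$ agree at $\rho\xi$ and $\rho\tilde\xi$ for all $\rho>0$. With $c=\tilde\theta/\theta$, and with $\tilde\phi$ defined from $\tilde\gamma$, this says that
\[
\phi(x)=\tilde\phi(cx)\qquad\text{and}\qquad\phi(x)=\tilde\phi(x/c)\qquad\text{for all }x>0 .
\]
By (F1), $c=1$ and $\phi=\tilde\phi$. Finally, $(\gamma(x)/x)'=-\phi(x)/x^2$ and $\gamma(1)=\tilde\gamma(1)=1/2$, so $\gamma=\tilde\gamma$.
\end{proof}

\noindent\textbf{Step 7 (conclusion).}

\begin{proof}[Proof of Proposition~\ref{prop:costless}]
Let $E,E'\subset D$ be disjoint and compact, and fix $\xi\in E$. By Lemmas~\ref{lem:points} and~\ref{lem:props}(ii), every $\xi'\in E'$ has a compact neighborhood that is separated from a compact neighborhood of $\xi$. Finitely many of the former cover $E'$. By Lemma~\ref{lem:props}(i), the intersection of the corresponding neighborhoods of $\xi$ is separated from $E'$. Covering $E$ by finitely many such intersections and using Lemma~\ref{lem:props}(i) again gives $E\sep E'$.

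Now fix an integer $N\ge2/\epsilon$. For $n=1,\dots,N$, choose a duel with
\[
a\ge1-\frac1N\ \text{ on }\Bigl\{f\ge\frac nN\Bigr\},\qquad b\ge1-\frac1N\ \text{ on }\Bigl\{f\le\frac{n-1}N\Bigr\}.
\]
Each $\xi\in D$ belongs to at least $Nf(\xi)-1$ sets of the first kind, and to at least $N(1-f(\xi))-1$ of the second. The uniform lottery over these duels therefore has $a\ge f-2/N$ and $b\ge1-f-2/N$.
\end{proof}

\subsection{Proof of Proposition~\ref{prop:burn}}

\begin{proof}
Let $L=\log(1/\epsilon)$, $\eta=\epsilon/(3L)$ and $D'=\{\rho\xi:\xi\in D,\ \epsilon^6\le\rho\le1\}$. By Lemma~\ref{lem:handicap}, some $M=M_K$ has $1-p_M\le\eta(1-a_M)$ on $D'$. Choose an integer $n$ so large that $\lambda:=L/n\le1/6$ and
\[
f:=\frac{2\lambda}{1-a_M}\le1\qquad\text{on }D'.
\]
By Proposition~\ref{prop:costless}, there are duels $Y$ along which $1-a_Y$, $1-p_Y$ and $b_Y$ tend to $f$ uniformly on $D'$. Since $f$ is bounded away from zero, $\rho^+_Y\to1$ uniformly. By \eqref{eq:or} and uniform continuity,
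\[
1-a_{M\vee Y}\to2\lambda,\qquad 1-p_{M\vee Y}\to f\,(1-p_M)\le2\eta\lambda,
\]
uniformly on $D'$. We can therefore fix $J=M\vee Y$ such that
\[
\lambda\le1-a_J\le3\lambda\qquad\text{and}\qquad1-p_J\le3\eta\lambda\qquad\text{on }D'.
\]

Put $Z_1=J$ and $Z_{t+1}=J\wedge Z_t$. We claim that on $D$, for $t\le n$,
\[
(1-3\lambda)^t\le a_{Z_t}\le(1-\lambda)^t,\qquad 1-p_{Z_t}\le3\eta\lambda t .
\]
This holds for $t=1$. If it holds for some $t<n$, then $\rho^-_{Z_t}\ge a_{Z_t}\ge\exp(-6\lambda n)=\epsilon^6$. So the additional round is played in an environment in $D'$, and \eqref{eq:and} gives the claim for $t+1$. At $t=n$ we obtain $a\le\exp(-L)=\epsilon$ and $1-p\le3\eta L=\epsilon$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:folk}}

\begin{proof}
Continuity and \eqref{eq:IR} survive uniform limits, so they are necessary. For sufficiency, it is enough to approximate targets that are arbitrarily close to the given one. By mixing with a constant target, we may assume that $0<U_i^*<P_i^*$ for all $i$. Define
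\[
\tau_k:=\frac{P^*_k}{P^*_1+\dots+P^*_k},\qquad u_k:=\frac{U_k^*}{P_k^*}.
\]
Then $\tau_1=1$, the other functions $\tau_k$ and all the functions $u_k$ take values in $(0,1)$, and
\begin{equation}\label{eq:recover}
P_k^*=\tau_k\prod_{l>k}(1-\tau_l),\qquad U^*_k=u_kP_k^* .
\end{equation}
For $j\ne k$, put $\xi_{kj}(\omega):=(v_k/v_j,\gamma)\in\E$.

\medskip\noindent\textbf{Step 1 (tests).} A \emph{trial} for player $k$ consists of a rival $j\ne k$ and a continuous function $f:\E\to(0,1)$. A \emph{test} for $k$ consists of a chance move, finitely many trials and a pass rule. For each result of the chance move, the pass rule is nondecreasing in the set of successful trials. The test's \emph{pass probability} at $\omega$ is computed as if the trials succeeded independently, each with probability $f(\xi_{kj}(\omega))$.

We claim that every continuous $F:\Omega\to[0,1]$ is a uniform limit of pass probabilities with values in $(0,1)$. Fix a metric on $\E$. For fixed $k$, the points $\xi_{kj}(\omega)$, $j\ne k$, determine $\omega$. So the maximum over $j$ of their distances defines a compatible metric on $\Omega$.

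Let $E,E'\subset\Omega$ be disjoint, nonempty and compact, at distance greater than $2\kappa>0$. Cover $E$ by finitely many balls of radius $\kappa$ with centers $\omega_\alpha\in E$. For each $\alpha$ and $j\ne k$, take a trial against $j$ whose function equals $1-\eta$ within distance $\kappa$ of $\xi_{kj}(\omega_\alpha)$ and equals $\eta$ beyond distance $2\kappa$. Let $k$ pass if, for some $\alpha$, he succeeds in all $m-1$ of the associated trials. As $\eta\to0$, the pass probability tends uniformly to one on $E$ and to zero on $E'$. If $E$ is empty, let him always fail, and if $E'$ is empty, let him always pass.

Now let the chance move draw $n$ uniformly from $\{0,\dots,N+1\}$, and apply this rule with $E=\{F\ge n/N\}$ and $E'=\{F\le(n-1)/N\}$. The draw $n=0$ always passes and $n=N+1$ always fails. At any $\omega$, at most one value of $n$ has $\omega\notin E\cup E'$. Taking $N$ large and then $\eta$ small proves the claim.

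By \eqref{eq:recover}, after an arbitrarily small change in the target we may assume that we have the following tests. For each $k\ge2$, there are tests $G_k$ and $H_k$ for player $k$ with pass probabilities $\tau_k$ and $u_k$. There is also a test $H_1$ for player $2$ with pass probability $1-u_1$.

\medskip\noindent\textbf{Step 2 (the rule).} In the first phase, players $k=1,\dots,m$ in turn play a \emph{qualification duel} in the role of $A$. The opponent is player $2$ if $k=1$, and player $1$ otherwise. Put $\beta_k=1$ if $k$ wins, and $\beta_k=0$ if not.

The second phase has rounds $k=2,\dots,m$. In round $k$, player $k$ takes the tests $G_k$ and $H_k$. In round $2$, player $2$ also takes $H_1$. Each trial is carried out as a duel between $k$, in the role of $A$, and the designated rival, and it succeeds if $k$ wins. The \emph{challenge} of player $k$ succeeds if
\[
\text{he passes }G_k,\ \text{ and either }\beta_k=1\text{ or he passes }H_k .
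\]
The challenge of player $2$ also succeeds if $\beta_1=0$ and he passes $H_1$. Otherwise the challenge fails.

The \emph{holder} is initially player $1$, and becomes $k$ when challenge $k$ succeeds. If the final holder is $t$, the prize is drawn from the lottery $g(t)$ given by
\[
g_j(t)=\delta^t\quad(j\ne t),\qquad g_t(t)=1-(m-1)\delta^t .
\]
For small $\delta>0$,
\begin{equation}\label{eq:order}
g_k(k)>g_k(t)\quad\text{and}\quad g_j(k)<g_j(t)\qquad\text{whenever }t<k\text{ and }j\ne k .
\end{equation}

This contest is monotone, whichever duels are used. Changing a battle in favor of one participant can change the result of its duel only in his favor. A win for $k\ge2$ in his qualification duel, or in a trial of round $k$, can only turn challenge $k$ from a failure into a success. It affects no other challenge. The final holder then either stays the same or changes from some $t<k$ to $k$, and \eqref{eq:order} applies. A win for player $1$ in his qualification duel can only turn challenge $2$ into a failure. The final holder then stays the same or changes from $2$ to $1$, and \eqref{eq:order} applies again.

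\medskip\noindent\textbf{Step 3 (the specification of each duel).} For $t<k$ and $j\ne k$, define
\[
\rho_{kjt}:=\frac{g_k(k)-g_k(t)}{g_j(t)-g_j(k)}.
\]
As $\delta\to0$, this ratio tends to $1$ if $t=j$, and is asymptotic to $\delta^{-t}$ if $t\ne j$. Fix $\delta$ so small that, for all $k$ and $j$, the compact sets $\rho_{kjt}\,\xi_{kj}(\Omega)$, $t<k$, are pairwise disjoint. For a trial of $k$ against $j$ with function $f$, Tietze's theorem then gives a continuous $\bar f:\E\to[0,1]$ with
\begin{equation}\label{eq:fbar}
\bar f\bigl(\rho_{kjt}\,\xi_{kj}(\omega)\bigr)=f\bigl(\xi_{kj}(\omega)\bigr)\qquad\text{for all }t<k\text{ and }\omega\in\Omega .
\end{equation}

We first perform backward induction with \emph{ideal} duels. An ideal trial has $a=p=1-b=\bar f$. An ideal qualification duel has $a=b=0$ and $p=1$. Step 6 replaces them by actual duels.

\medskip\noindent\textbf{Step 4 (the ideal second phase).} Call a trial \emph{irrelevant} at a history if its result cannot affect the success of the current challenge, whatever happens later. All its battles are then dead. This property does not depend on $\omega$.

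We show by backward induction that every relevant trial has positive stakes and succeeds with probability $f(\xi_{kj}(\omega))$. If this holds in round $l$, challenge $l$ succeeds with a probability $\pi_l(\beta)\in(0,1)$ that does not depend on the holder. It is given by
\begin{align*}
\pi_l(\beta)&=\tau_l\,[\beta_l+(1-\beta_l)u_l]\qquad(l\ge3),\\
1-\pi_2(\beta)&=\bigl(1-\tau_2[\beta_2+(1-\beta_2)u_2]\bigr)\,[\beta_1+(1-\beta_1)u_1].
\end{align*}

Consider a relevant trial of $k$ against $j$ when the holder is $t<k$, and assume the assertion for all later trials. Ideal trials involve no effort. So if the holder after round $k$ is $s$, both continuation vectors $P$ and $U$ equal $y+w\,g(s)$, where $w=\prod_{l>k}(1-\pi_l(\beta))>0$ and $y$ does not depend on $s$.

Winning the present trial raises the probability that challenge $k$ succeeds by some $\iota>0$. This is because the success rule is nondecreasing, the trial is relevant, and all later combinations of results have positive probability. The continuation vectors after a win and after a loss therefore differ by
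\[
\iota\,w\,[g(k)-g(t)].
\]
By \eqref{eq:order}, both stakes are positive, and their ratio is $\rho_{kjt}v_k/v_j$. By \eqref{eq:fbar}, the trial succeeds with probability $f(\xi_{kj}(\omega))$. This completes the induction.

At the start of the second phase, both $P$ and $U$ are thus equal to
\[
Q(\beta):=\sum_{t=1}^m\Bigl[\pi_t(\beta)\prod_{l>t}\bigl(1-\pi_l(\beta)\bigr)\Bigr]g(t),\qquad\text{where }\pi_1:=1 .
\]

\medskip\noindent\textbf{Step 5 (the ideal first phase).} For $k\ge2$, the vector $Q$ is affine in $\pi_k$. Its slope is a positive multiple of $g(k)$ minus a convex combination of the vectors $g(t)$, $t<k$. By \eqref{eq:order}, raising $\pi_k$ strictly raises $Q_k$ and strictly lowers every other coordinate.

For $k\ge2$, raising $\beta_k$ strictly raises $\pi_k$. Raising $\beta_1$ strictly lowers $\pi_2$. Neither change affects any other $\pi_l$. So for every $k$, whatever the other entries of $\beta$, raising $\beta_k$ strictly raises $Q_k$ and strictly lowers the coordinate of $k$'s opponent in the qualification duel.

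We claim that after the first $k$ qualification duels, $P=Q(\beta_1,\dots,\beta_k,1,\dots,1)$. Moreover, $U_i$ is the value of $Q_i$ at the same argument, except that the $i$th entry is replaced by $0$ if $i>k$. This holds for $k=m$. If it holds for $k$, the preceding paragraph shows that both stakes in duel $k$ are positive. In the ideal duel, $k$ wins for sure, and each of the two participants gets his continuation payoff from losing. Thus $U_k$ is evaluated at $\beta_k=0$, while $P$ and all other $U_i$ are evaluated at $\beta_k=1$. This is the claim for $k-1$.

At the start of the contest, therefore,
\[
P=Q(1,\dots,1),\qquad U_k=Q_k(\beta^{(k)}),
\]
where $\beta^{(k)}$ has its only zero in position $k$. By \eqref{eq:recover} and the formulas for $\pi_l$, the final holder is $k$ with probability $P_k^*$ under $(1,\dots,1)$, and with probability $u_kP_k^*=U_k^*$ under $\beta^{(k)}$. The final lottery departs from the holder with probability at most $(m-1)\delta$. So the ideal outcome is within $(m-1)\delta$ of the target, and $\delta$ can be taken arbitrarily small.

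\medskip\noindent\textbf{Step 6 (actual duels).} Record each duel only by its winner. There are then finitely many histories at which a qualification duel or a relevant trial begins. At each of them the ideal stakes are positive and continuous on $\Omega$. Hence they are bounded away from zero, and their ratios lie in $[2/L,L/2]$ for some $L$.

Let $\Gamma_0$ be the projection of $\Omega$ on $\Gamma$, and let $D=[1/L,L]\times\Gamma_0$. By Propositions~\ref{prop:costless} and~\ref{prop:burn}, each ideal duel is the limit of a sequence of actual duels, in the sense that $(a,b,p)$ converges uniformly on $D$. Use the $n$th member of each sequence in the rule of Step 2.

We argue backward over the schedule. Suppose that, for large $n$, the subgames following a given duel are regular on $\Omega$, and that their outcomes converge uniformly to the ideal ones. If the duel is an irrelevant trial, all its battles are dead and it changes nothing. Otherwise, for large $n$, its stakes are positive and their ratio lies in $[1/L,L]$. A duel is regular in every environment, so each of its battles is dead or has positive stakes. The ideal functions are uniformly continuous on $D$, so the outcome at the start of the duel also converges uniformly to the ideal one. Chance moves simply average outcomes.

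For large $n$, the whole contest is therefore regular on $\Omega$, and its outcome is as close as we wish to the ideal outcome. It is monotone by Step 2.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:extract}}

\begin{proof}
Write $\Gamma^*$ as an increasing union of compact sets $\Gamma_n$. Let $\Omega_n$ consist of the environments with $\min_iv_i\ge1/n$ and $\gamma\in\Gamma_n$. Apply Theorem~\ref{thm:folk} on $\Omega_n$, with $\epsilon=1/n$ and
\[
P_i^*=\frac{v_i^{\,n}}{\sum_jv_j^{\,n}} .
\]
Take $U^*=0$ for the first sequence and $U^*=P^*$ for the second. The set $\Omega_n$ and both targets are symmetric in the players. Hence every relabeling of the resulting contest has the same guarantee, and so does the uniform lottery over relabelings.

Each environment under consideration lies in $\Omega_n$ for all large $n$, and $P^*$ concentrates on the highest-value players as $n\to\infty$. Expected total effort, $\sum_iv_i(P_i-U_i)$, therefore tends to $\max_iv_i$ in the first case and to zero in the second.
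\end{proof}

\subsection{Proof of Theorem~\ref{thm:nocriterion}}

\begin{proof}
Let $v=(1,\dots,1)$, let $\Gamma_0\subset\Gamma$ be compact, and let $h:\Gamma_0\to[0,1]$ be continuous. Apply Theorem~\ref{thm:folk} with $P_i^*=1/m$ and $U_i^*=(1-h)/m$, and assign the roles at random. This gives an anonymous monotone contest, regular on $\{v\}\times\Gamma_0$, whose dissipation rate is uniformly as close to $h$ as we wish.

For (i), take $\Gamma_0=\{\gamma,\tilde\gamma\}$, with $h(\gamma)=1$ and $h(\tilde\gamma)=0$. For (ii), let $d_n\to d$ pointwise, where each $d_n$ is continuous and, after truncation, takes values in $[0,1]$. For the $n$th contest, let $\Gamma_0$ be the Tullock functions with $r\in[1/n,1]$, take $h=d_n(r)$, and approximate to within $1/n$.
\end{proof}

\end{appendices}
\end{document}
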